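\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catwg}[1]{\mathsf{Cat}_{\mathsf{wg}}^{#1}}
\newcommand{\ta}[1]{\mathsf{Ta}^{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\uk}{\underline k}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[The limits of strictification]{Weakly globular $n$-fold categories and the limits of strictification}
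\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weakly globular $n$-fold categories present the $\infty$-category of weak $n$-categories, and that towers of them present $(\infty,r)$-categories. Inverses can be made strict. Globularity can be restored in any one direction, but never in two. We also show that weak units are no substitute for weak globularity: the Whitehead products $\pi_3\times\pi_3\to\pi_5$ vanish in every homotopy type presented by a globular structure with strict associativity and interchange. Thus Simpson's weak units conjecture, with all globular compositions strict and with the multisimplicial realization, is false for $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction and Summary}

A strict $n$-category has three rigid features: associativity and interchange hold on the nose, units are strict, and cells are globular. Together these are too much for homotopy theory, since strict $3$-groupoids already miss the $3$-type of $S^2$ \cite{Si}. This paper is about how much of this rigidity a model of weak $n$-categories can keep.

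\subsection{Three ways of weakening}
Each of the three features has been given up in turn.
\begin{itemize}
\item[a)] Weakening composition leads to the category $\ta n$ of Tamsamani $n$-categories \cite{Ta}. Haugseng \cite{Ha} identified their homotopy theory with the one obtained by iterated enrichment of $\infty$-categories.

\item[b)] Weakening globularity leads to Paoli's category $\catwg n$ of weakly globular $n$-fold categories. The main theorem of \cite{P1}, see also \cite{P2}, is an equivalence between the ordinary homotopy categories of $\catwg n$ and $\ta n$. Related results for groupoids are that every $n$-type is realized by a weakly globular $n$-fold groupoid \cite{BP}, and that connected types are modelled by weakly globular $\mathrm{cat}^n$-groups \cite{P3}. Caviglia and Horel \cite{CH} rigidify $n$-fold Segal spaces, with simplicial sets of cells in place of sets.

\item[c)] Simpson \cite{Si} conjectured that it is enough to weaken the units. Kock \cite{Ko} made this precise by means of fair $n$-categories, and Joyal and Kock \cite{JK} treated simply connected $3$-types. Henry \cite{He} proved a version for groupoids in which only regular compositions are strict, leaving the general version open. A categorical theorem in the same spirit is in \cite{ChH}. Paoli \cite{P4} compared $\catwg2$ with fair $2$-categories, and proposed to prove Simpson's conjecture by extending the comparison to all $n$.
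\end{itemize}

\subsection{Main results}
Let $\cC_{n,r}$ be the $\infty$-category of weak $(n,r)$-categories. So $\cC_{n,n}$ consists of the weak $n$-categories and $\cC_{n,0}$ of the $n$-types. We construct a functor $L:\catwg n\to\cC_{n,n}$ which inverts exactly the class $W$ of $n$-equivalences.

An $n$-fold category $X$ is \emph{globular in direction $s$} if its objects in that direction are discrete in all later directions. Strict $n$-categories are globular in every direction. Given sets $I$ and $S$ of directions, let $\catwg n(r,I,S)$ consist of those $X\in\catwg n$ which have $LX\in\cC_{n,r}$, are strict groupoids in the directions in $I$, and are globular in the directions in $S$. For $n=\infty$ we use towers of such objects (Definition \ref{def-tower}).

\begin{thmA}
Let $0\leq r\leq n\leq\infty$ with $r$ finite. Let $I\subset\{j: r<j\leq n\}$ and $S\subset\{s:1\leq s<n\}$ be disjoint.
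\begin{itemize}
\item[a)] If $S$ has at most one element, $L$ induces an equivalence of $\infty$-categories
\[
\catwg n(r,I,S)[W^{-1}]\simeq\cC_{n,r}.
\]
\item[b)] If $S$ contains two elements $s<t$, the $n$-type of the sphere $S^t$ is not in the essential image of $L$.
\end{itemize}
\end{thmA}

Our method also reproves that $\ta n[W^{-1}]\simeq\cC_{n,n}$. Hence $\ta n$ and $\catwg n$ have equivalent $\infty$-categorical localizations, and the equivalence of homotopy categories in \cite{P1} follows. The case $S=\{1\}$ says that categories strictly enriched in $\catwg{n-1}$ already model all weak $n$-categories. The case $r=0$, $I=\{1,\dots,n\}$ is the homotopy hypothesis, with mapping spaces, for weakly globular strict $n$-fold groupoids.

One might hope to escape part b) by giving up strict units. A \emph{semi-$n$-category} is a strict $n$-category without identities. A map from its nerve to a space is \emph{full} if cells can be lifted along it with any prescribed boundary (Definition \ref{def-full}).

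\begin{thmB}
If a space $X$ receives a full map from the nerve of a semi-$n$-category with $n\geq4$, then all Whitehead products $\pi_3X\times\pi_3X\to\pi_5X$ vanish.
\end{thmB}

Nothing is assumed about units here. In particular, for $n\geq 5$ no fair $n$-category presents the $n$-type of $S^3\vee S^3$ (Corollary \ref{cor-fair}).

We record what is not proved. Theorem A does not treat a direction which is both groupoidal and globular. Theorem B does not decide the weak units conjecture for $n=3,4$. It concerns comparisons under which the strict compositions represent the weak ones, as they do for the multisimplicial realization; we do not study abstract equivalences without this property.

\subsection{The idea of the proofs}
We complete an $n$-fold category, in the sense of Rezk, one direction at a time. To undo one completion is to cover a multisimplicial space of objects by a multisimplicial set. Weakly globular $n$-fold categories are exactly what one gets when all these covers are strict multiple categories. Strict covers exist for whole diagrams, and this forces each completion to be a localization. The functors $Q_n$ and $Disc_n$ of \cite{P1} are not used, although our simplest cover is the free object behind the strictification in $Q_n$.

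Theorem B is an Eckmann--Hilton argument without units. We place two $4$-cells on the two diagonals of a $2\times2$ array of $2$-cells. They can move around each other in the remaining two directions, but cannot meet. The resulting loop is trivial in a strict structure, and is a Whitehead product in a space. A similar crossing pair, one dimension lower, occurs in Forest's counterexample for pasting formalisms \cite{Fo}. Our $4$-cells have non-regular boundaries, so there is no conflict with \cite{He} or \cite{ChH}.

\subsection{Organization of the paper}
Section \ref{sec-prelim} contains background. Section \ref{sec-models} describes the Segal-type models through iterated completion, and Section \ref{sec-covers} constructs the covers. The two parts of Theorem A are proved in Sections \ref{sec-comparison} and \ref{sec-two}. Section \ref{sec-units} proves Theorem B, independently of Theorem A.

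\section{Preliminaries}\label{sec-prelim}

We fix notation and collect the standard facts that we need. Limits and colimits are $\infty$-categorical, and sets are regarded as discrete spaces. A map of diagrams of spaces is \emph{surjective} if it is levelwise surjective on $\pi_0$.

\subsection{Multisimplicial objects}
Let $Y$ be an $m$-fold simplicial object, with values $Y_{\uk}$ for $\uk=(k_1,\dots,k_m)$. We write $Y|_{k_j=i}$ for a slice and put $Y_i=Y|_{k_1=i}$. An \emph{$m$-fold category} is an $m$-fold simplicial set satisfying the Segal condition in every direction.

A simplicial object is \emph{groupoidal} if it is Segal and $(d_2,d_1):Y_2\to Y_1\times_{Y_0}Y_1$ is an equivalence. A category in which all arrows have left inverses is a groupoid. Applying this to the Segal spaces $\Map(U,Y)$, we see that a Segal object is groupoidal if and only if there is a map
\begin{equation}\label{eq-inverse}
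\lambda:Y_1\to Y_2\quad\text{with}\quad d_2\lambda\simeq\mathrm{id},\qquad d_1\lambda\simeq s_0d_1 .
\end{equation}
Segal spaces and groupoidal spaces are closed under limits and coproducts.

We call an $m$-fold simplicial object $Y$ \emph{globular in direction $s$} if $Y|_{k_s=0}$ is constant in the directions $s+1,\dots,m$. Conditions on directions larger than $m$ are understood to be empty.

\subsection{Weak higher categories and completion}
An $(n,0)$-category is an $n$-truncated space. For $r>0$, an $(n,r)$-category is an $\infty$-category enriched in $(n-1,r-1)$-categories. Put $\cC=\bigcup_r\cC_{\infty,r}$. The functor $\iota$ sending $Z\in\cC$ to its space of objects preserves finite limits. A \emph{Segal category} is a Segal object $Y$ of $\cC$ such that $Y_0$ is a set.

We use the following facts about completion; see \cite[\S1.2]{Lu}, \cite[\S\S5--6]{GH} and \cite{Ha}, and \cite{AF} for the formulation in terms of flags.

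\begin{itemize}
\item[(C1)] A map $T\to\iota Z$ from a set determines a Segal category $Z^T$ with
\[
(Z^T)_k=\coprod_{t_0,\dots,t_k\in T}Z(t_0,t_1)\times\dots\times Z(t_{k-1},t_k).
\]
This is the pullback of the complete Segal object of $Z$ along $T^{k+1}\to(\iota Z)^{k+1}$, so it preserves finite limits in the pair $(Z,T)$. If $Z$ is a space, $Z^T$ is the \v Cech nerve of $T\to Z$.

\item[(C2)] This construction is an equivalence from the $\infty$-category of pairs with $T\to\iota Z$ surjective to that of Segal categories. Its inverse is $Y\mapsto(\widehat Y,Y_0)$, where $\widehat Y$ is the completion. Completion preserves finite products and coproducts. The completion of a groupoidal Segal category of spaces is its colimit.

\item[(C3)] There are truncation functors $h_d:\cC\to\cC_{d,d}$, with $h_0=\pi_0\iota$, $h_0h_d=h_0$ and $h_{d+1}\widehat Y\simeq\widehat{h_dY}$ naturally in $Y$. They fix sets and preserve finite products and pullbacks over sets. On spaces they are the Postnikov truncations. By Whitehead's theorem and induction on $r$, they jointly detect equivalences, sets, and membership of $\cC_{\infty,r}$.
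\end{itemize}

\subsection{A criterion for localization}
Let $\Lambda$ be the poset $a\leftarrow c\to b$.

\begin{definition}
A functor $F:\cA\to\cD$ of $\infty$-categories is \emph{resolving} if the following hold for every finite poset $P$, with lifts understood up to specified equivalence.
\begin{itemize}
\item[(R1)] Every functor $P\to\cD$ lifts to $\cA$.
\item[(R2)] For every functor $P\times\Lambda\to\cD$, each lift over $P\times\{a,b\}$ extends to a lift over $P\times\Lambda$.
\end{itemize}
\end{definition}

The next lemma is a variant of Hinich's key lemma \cite{Hi}.

\begin{lemma}\label{lem-resolving}
Resolving functors are closed under composition and under limits of towers. A resolving functor $F:\cA\to\cD$ induces an equivalence $\cA[W^{-1}]\simeq\cD$, where $W$ is the class of maps inverted by $F$.
\end{lemma}

\begin{proof}
For the first statement, construct lifts one stage at a time.

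For $\sigma:[k]\to\cD$, let $\cF_\sigma$ be the fibre of $\Fun([k],\cA)\to\Fun([k],\cD)$ at $\sigma$. It is nonempty by (R1). Let $u:Q\to\cF_\sigma$ be a functor from a finite poset, and let $v:Q\to\cF_\sigma$ be constant. Apply (R2) with $P=Q\times[k]$ to the diagram given by $\sigma$, constant in $Q$ and $\Lambda$. We obtain a span $u\leftarrow w\to v$, so $u$ is null-homotopic on classifying spaces. Every map from a sphere to $|\cF_\sigma|$ is represented on a barycentric subdivision of a triangulated sphere, which is the nerve of a finite poset. Hence $|\cF_\sigma|$ is contractible.

Let $\Fun([k],\cA)^W$ be the subcategory of transformations with components in $W$. It maps to the space $\Map([k],\cD)$ with fibres $\cF_\sigma$. Therefore
\[
|\Fun([k],\cA)^W|\simeq\Map([k],\cD).
\]
By \cite[Theorem 3.8]{MG}, the complete Segal space generated by the left-hand side is the nerve of $\cA[W^{-1}]$. The right-hand side is the nerve of $\cD$.
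\end{proof}

\section{Segal-type models as iterated completions}\label{sec-models}

The goal of this section is to recognize $\catwg n$ and $\ta n$ as the last stages of two towers of $\infty$-categories.

\subsection{The strict definitions}
We restate the definitions of \cite{P1}, starting the induction at $n=0$. If an $n$-fold simplicial set $X$ is Segal in direction $n$, let $pX$ be the result of taking isomorphism classes of objects in that direction. Every set is \emph{homotopically discrete}. An $n$-fold category $X$ is homotopically discrete if it is an equivalence relation in direction $n$ and $pX$ is homotopically discrete. We then put $X^d=p^nX$.

\begin{definition}\label{def-wg}
Both $\catwg0$ and $\ta0$ are the category of sets, and $0$-equivalences are bijections. An $n$-fold category $X$ belongs to $\catwg n$ if
\begin{itemize}
\item[a)] each $X_k$ is in $\catwg{n-1}$, and $X_0$ is homotopically discrete;
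\item[b)] the maps $X_k\to X_1\times_{X_0^d}\dots\times_{X_0^d}X_1$ are $(n-1)$-equivalences;
\item[c)] $pX\in\catwg{n-1}$.
\end{itemize}
A simplicial object $X$ of $\ta{n-1}$ belongs to $\ta n$ if $X_0$ is constant and b) holds. In both cases let $X(a,b)$ be the fibre of $X_1\to X_0^d\times X_0^d$ at $(a,b)$. A map $f$ is an \emph{$n$-equivalence} if $pf$ and all the maps $f(a,b)$ are $(n-1)$-equivalences.
\end{definition}

\subsection{Iterated completion}

\begin{definition}
Put $\cT_0=\cC$. Let $\cT_m$ consist of the $m$-fold simplicial objects $Y$ of $\cC$ which are Segal categories in direction $m$, and whose completion $\widehat Y$ in that direction lies in $\cT_{m-1}$. Write
\[
Y^{[m]}=Y,\qquad Y^{[l-1]}=\widehat{Y^{[l]}},\qquad LY=Y^{[0]}.
\]
The \emph{flags} of $Y$ are the multisimplicial sets $Y^{[l]}|_{k_l=0}$ for $1\leq l\leq m$. Let $\cW_m\subset\cT_m$ be the full subcategory of objects whose flags are all multiple categories.
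\end{definition}

By (C2), $\cT_{m+1}$ is the $\infty$-category of pairs $(Z,T)$, where $Z\in\cT_m$ and $T$ is an $m$-fold simplicial set with a surjection $T\to\iota Z$. The pair corresponds to $Y=Z^T$.

\begin{lemma}\label{lem-flags}
Let $Y=Z^T\in\cT_{m+1}$ and $1\leq j\leq m$.
\begin{itemize}
\item[a)] $Y_{\uk}$ is a set whenever some entry of $\uk$ is zero. If $Y\in\cW_{m+1}$, then $Y$ is Segal in every direction.
\item[b)] $Y$ is globular in direction $j$ if and only if $Z$ is, and $T\to\iota Z$ is bijective where $k_j=0$.
\item[c)] If $Y\in\cW_{m+1}$, then $Y$ is groupoidal in direction $j$ if and only if $Z$ and $T$ are.
\item[d)] If $LY\in\cC_{n,r}$ and $l\leq\min(n,m+1)$, then $Y^{[l]}$ takes values in $\cC_{n-l,\max(r-l,0)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts a) and d) follow from (C1) by induction on $m$. For b), the slice $Y|_{k_j=0}$ is the \v Cech nerve of a surjection of sets. It is constant in the last direction exactly when this surjection is bijective, and it then equals $Z|_{k_j=0}$.

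In c), sufficiency follows from (C1). Conversely, suppose that $Y$ is groupoidal in direction $j$. So is its slice $T$. The object $Z$ is Segal by a), and it inherits a map \eqref{eq-inverse} from $Y$ because completion is a functor.
\end{proof}

We record three further consequences of the definitions.

\begin{itemize}
\item[(T1)] An object $Y$ lies in $\cT_m$ if and only if each $Y_k$ lies in $\cT_{m-1}$ and $k\mapsto LY_k$ is a Segal category. Its completion is then $LY$. If $Y\in\cW_m$, then $Y_k\in\cW_{m-1}$.

\item[(T2)] By (C2), the set-valued objects of $\cT_m$ and of $\cW_m$ are closed under finite products, coproducts and summands. On them, $L$ preserves finite products and coproducts, and hence pullbacks over sets.

\item[(T3)] By (C3), $Y\in\cT_m$ if and only if $h_dY\in\cT_m$ for all $d$. In that case $(h_dY)^{[l]}=h_{d+m-l}Y^{[l]}$, and $h_dY$ has the same flags as $Y$.
\end{itemize}
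In particular, a set-valued $X\in\cT_n$ satisfies $LX\in\cC_{n,n}$ and
\begin{equation}\label{eq-p}
p^{n-l}X=h_0X^{[l]},\qquad L(pX)=h_{n-1}LX.
\end{equation}

\begin{proposition}\label{pro-identify}
The category $\catwg n$ consists of the set-valued objects of $\cW_n$. The category $\ta n$ consists of the set-valued objects of $\cT_n$ which are globular in every direction. In both cases, $f$ is an $n$-equivalence if and only if $Lf$ is an equivalence.
\end{proposition}

\begin{proof}
By induction on $n$, the case $n=0$ being trivial. The definition of $n$-equivalence makes sense for all set-valued $X\in\cT_n$, with $X_0^d=LX_0=p^{n-1}X_0$, and we prove the last assertion in this generality. By (T1) and (T2), the hom-objects of $LX$ are the $L(X(a,b))$. By induction and \eqref{eq-p}, $f$ is an $n$-equivalence exactly when $Lf$ is fully faithful and $h_{n-1}Lf$ is an equivalence. Since $h_{n-1}$ detects essential surjectivity, this says that $Lf$ is an equivalence. The description of $\ta n$ now follows from (T1), (T2) and induction.

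Next let $Z\in\cW_{n-1}$ be set-valued. Its iterated truncations are multiple categories, by \eqref{eq-p}, (T3) and Lemma \ref{lem-flags} a). The completion of a category is a set exactly when the category is an equivalence relation. So $Z$ is homotopically discrete if and only if every $Z^{[l]}$ is set-valued. By (C1), this holds if and only if $LZ$ is a set.

Let $X\in\catwg n$. By induction, $X_k\in\cW_{n-1}$. We have just seen that $LX_0$ is a set, and condition b) of Definition \ref{def-wg} says that $k\mapsto LX_k$ is Segal. Thus $X\in\cT_n$. By \eqref{eq-p} its flags are slices of the multiple categories $p^{n-l}X$, so $X\in\cW_n$.

Conversely, let $X\in\cW_n$ be set-valued. It is an $n$-fold category by Lemma \ref{lem-flags} a). Conditions a) and b) follow from (T1), induction and the second paragraph. Finally $pX=h_0X^{[n-1]}$ lies in $\cW_{n-1}$ by (T3), which gives c).
\end{proof}

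\section{Strict covers}\label{sec-covers}

We now construct the covers used to undo one completion. Throughout this section, $P$ is a finite poset and $K$ is a $P$-diagram of $m$-fold simplicial spaces.

\begin{lemma}\label{lem-cover}
Suppose that each $K(q)$ is Segal in every direction, and groupoidal in the directions in a set $I$.
\begin{itemize}
\item[a)] There is a surjection $T\to K$ from a $P$-diagram of $m$-fold categories which are groupoidal in the directions in $I$.
\item[b)] If $s\notin I$ and $K|_{k_s=0}$ is set-valued, then $T\to K$ can also be chosen bijective where $k_s=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $j\notin I$ put $E_j[k]=\Delta[k]$. For $j\in I$ let $E_j[k]$ be the nerve of the contractible groupoid on $\{0,\dots,k\}$. The external product
\[
E[\uk]=E_1[k_1]\boxtimes\dots\boxtimes E_m[k_m]
\]
is an $m$-fold category, groupoidal in the directions in $I$. Groupoid objects are local for weak homotopy equivalences of simplicial sets which are bijective on vertices \cite[6.1.2.6]{HTT}. Applying this in each direction in $I$ gives $\Map(E[\uk],K(q))\simeq K(q)_{\uk}$. Choosing a point in each component of each $K(q)_{\uk}$, we get a surjection
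\[
T=\coprod_{q,\,\uk}\ \coprod_{\pi_0K(q)_{\uk}}P(q,-)\times E[\uk]\longrightarrow K.
\]
The required properties of $T$ are preserved by coproducts.

b) Put $O=K|_{k_s=0}$, and use a) to choose a cover $E\to K|_{k_s=1}$. The source and target maps of $K$ make $E\rightrightarrows O$ a diagram of graphs, indexed by $P\times(\Delta^{op})^{m-1}$. Let $T$ be the levelwise nerve of the free category on it, placed in direction $s$. Then $T|_{k_s=0}=O$ and
\[
T|_{k_s=1}=\coprod_{l\geq0}E\times_O\overset{l}{\cdots}\times_OE .
\]
Every slice $T|_{k_s=i}$ is built from $E$ and $O$ by pullbacks and coproducts. So $T$ is Segal in the other directions, and groupoidal in those in $I$.

Let $\Gamma\subset T$ be the graph itself, regarded as a one-dimensional simplicial set in direction $s$. It is obtained from $O$ by attaching $E\times\Delta[1]$ along $E\times\partial\Delta[1]$, so $E\to K|_{k_s=1}$ defines a map $\Gamma\to K$. The inclusion of a graph in the nerve of its free category is inner anodyne, and Segal spaces are local for inner anodyne maps \cite{JT}. Thus $\Gamma\to T$ is levelwise a Segal equivalence, while $K$ is levelwise local. Hence $\Gamma\to K$ extends to a map of diagrams $T\to K$.

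Since $O$ is set-valued, the map from the $i$-fold fibre product of $E$ over $O$ to $K|_{k_s=i}$ is surjective. It factors through $T|_{k_s=i}$, so $T\to K$ is surjective.
\end{proof}

The covers needed for Tamsamani $n$-categories have no Segal condition.

\begin{lemma}\label{lem-cover-ta}
Suppose that $K_{\uk}$ is set-valued whenever some entry of $\uk$ is zero. Then there is a surjection $T\to K$ from a set-valued diagram which is bijective at all such $\uk$.
\end{lemma}

\begin{proof}
We use Reedy induction \cite[\S A.2.9]{HTT}. The indices with a zero entry are closed under lowering entries, and on them we put $T=K$. We treat the other indices in order of degree. At $\uk$ we must factor the map
\[
L_{\uk}T\longrightarrow M=M_{\uk}T\times_{M_{\uk}K}K_{\uk}
\]
from the latching object to the relative matching object. The source is set-valued, because multisimplicial sets are Reedy cofibrant. By Lemma \ref{lem-cover} a) with $m=0$, there is a surjection $E\to M$ from a $P$-diagram of sets. Put $T_{\uk}=L_{\uk}T\sqcup E$.

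All relative matching maps of $T\to K$ are now surjective. A representable multisimplicial set is built by finitely many cell attachments, so $T\to K$ is surjective.
\end{proof}

\section{The comparison theorem}\label{sec-comparison}

In this section we prove Theorem A a). Fix $r,I,S$ as in that statement, with $S$ having at most one element. For $r\leq n\leq\infty$ and finite $m\leq n$, let $\cA^n_m\subset\cW_m$ consist of those $Y$ which have $LY\in\cC_{n,r}$, are groupoidal in the directions in $I$, and are globular in the directions in $S$. Thus $\cA^n_0=\cC_{n,r}$.

\begin{proposition}\label{pro-step}
For $m<n$, completion is a resolving functor $\cA^n_{m+1}\to\cA^n_m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-flags}, $\cA^n_{m+1}$ is the $\infty$-category of pairs $(Z,T)$ with the following properties: $Z\in\cA^n_m$; $T$ is an $m$-fold category, groupoidal in the directions in $I$; and $T\to\iota Z$ is surjective, and bijective where $k_s=0$ for $s\in S$, $s\leq m$. No further condition is needed when $m+1\in I$. Indeed $m\geq r$ in that case, so $Z$ takes values in spaces and $Z^T$ is a \v Cech nerve.

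Given $Z:P\to\cA^n_m$, Lemma \ref{lem-cover} applied to $\iota Z$ gives a lift. This is (R1).

For (R2), consider a span $Z^a\leftarrow Z^c\to Z^b$ of $P$-diagrams, with lifts $T^a$ and $T^b$ of the two ends. Put
\[
K=T^a\times_{\iota Z^a}\iota Z^c\times_{\iota Z^b}T^b.
\]
As a limit, $K$ is Segal in every direction and groupoidal in those in $I$. The map $K\to\iota Z^c$ is a composite of pullbacks of $T^a\to\iota Z^a$ and $T^b\to\iota Z^b$. So it is surjective, and it is an equivalence where $k_s=0$ for $s\in S$. Lemma \ref{lem-cover} provides a cover $T^c\to K$. Then $(Z^c,T^c)$, with its two projections, is the required extension.
\end{proof}

\begin{theorem}\label{the-finite}
For finite $n$, the functor $L$ induces equivalences
\[
\catwg n(r,I,S)[W^{-1}]\simeq\cC_{n,r},\qquad \ta n[W^{-1}]\simeq\cC_{n,n}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem-flags} d), the objects of $\cA^n_n$ are set-valued. By Proposition \ref{pro-identify}, $\cA^n_n=\catwg n(r,I,S)$ and $L$ inverts exactly $W$. Proposition \ref{pro-step} and Lemma \ref{lem-resolving} give the first equivalence.

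For the second, replace $\cA^n_m$ by the $\infty$-category of those $Y\in\cT_m$ which have $LY\in\cC_{n,n}$ and are globular in every direction. For $m=n$ this is $\ta n$. By Lemma \ref{lem-flags} b), a lift of $Z$ is now a surjection $T\to\iota Z$ from a multisimplicial set which is bijective where some $k_j=0$. The proof of Proposition \ref{pro-step} applies, with Lemma \ref{lem-cover-ta} in place of Lemma \ref{lem-cover}.
\end{proof}

\begin{definition}\label{def-tower}
An object of $\catwg\infty(r,I,S)$ is a sequence of objects $X^n\in\catwg n(r,I,S)$, for finite $n\geq r$, with isomorphisms $pX^{n+1}\cong X^n$. A morphism is a compatible sequence of maps. It lies in $W$ if its $n$-th term is an $n$-equivalence for every $n$.
\end{definition}

\begin{theorem}\label{the-infinite}
There is a functor $L:\catwg\infty(r,I,S)\to\cC_{\infty,r}$ with $h_nLX\simeq LX^n$, and it induces an equivalence $\catwg\infty(r,I,S)[W^{-1}]\simeq\cC_{\infty,r}$.
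\end{theorem}

\begin{proof}
By (C3), completion commutes with truncation. So the $\cA^n_m$ with $r\leq m\leq n\leq\infty$ and $m$ finite form a diagram, in which completion lowers $m$ and truncation lowers $n$. Since $m\geq r$, their objects are multisimplicial spaces.

The Segal and groupoid conditions involve only pullbacks over sets, and globularity involves only set-valued slices. Together with (T3), this shows that a multisimplicial space $Y$ lies in $\cA^\infty_m$ if and only if $h_{n-m}Y\in\cA^n_m$ for all finite $n\geq m$. Spaces are equivalent to Postnikov towers, so $\cA^\infty_m\simeq\lim_n\cA^n_m$. Cofinality of the diagonal now gives
\[
\lim_m\cA^\infty_m\simeq\lim_{r\leq m\leq n<\infty}\cA^n_m\simeq\lim_n\cA^n_n .
\]
By \eqref{eq-p}, the transition functors on the right are given by $p$. So the last limit is $\catwg\infty(r,I,S)$.

Let $L$ be the projection from the first limit to $\cA^\infty_0=\cC_{\infty,r}$. It is resolving, by Proposition \ref{pro-step} and Lemma \ref{lem-resolving}. It inverts exactly $W$, because the $h_n$ jointly detect equivalences.
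\end{proof}

\begin{corollary}\label{cor-groupoids}
The weakly globular $n$-fold categories which are strict $n$-fold groupoids present the $\infty$-category of $n$-types. Towers of them present the $\infty$-category of spaces.
\end{corollary}

\begin{proof}
Let $X\in\catwg n$ be groupoidal in every direction. By Lemma \ref{lem-flags} c), so is each $X^{[l]}$. By (C2) and downward induction on $l$, each $X^{[l]}$ takes values in spaces. Now apply the two theorems with $r=0$, $S=\emptyset$ and $I$ the set of all directions.
\end{proof}

\section{Two globular directions}\label{sec-two}

We prove Theorem A b). Truncating a tower, we may assume that $n$ is finite.

\begin{theorem}\label{the-two}
If $X\in\catwg n$ is globular in two directions $s<t<n$, then $LX$ is not the $n$-type of $S^t$.
\end{theorem}

\begin{proof}
Suppose that it is. We first consider any weakly globular multiple category $Y$ with a vertex $y$, such that $LY$ is a space. Each completion is then a colimit by (C2), so $LY$ is the realization of the multisimplicial set $Y$.

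Put $\Omega Y=Y(\bar y,\bar y)$, where $\bar y$ is the class of $y$ in $Y_0^d$, and point it by $s_0y$. By (T1) and (T2), $\Omega$ preserves finite products and $L\Omega Y\simeq\Omega LY$ naturally. If $Y$ is globular in direction $j\geq2$, then $\Omega Y$ is globular in direction $j-1$. If $Y$ is globular in direction $1$, then $\Omega Y$ is a strict monoid, and its bar construction $k\mapsto L((\Omega Y)^k)$ is naturally the \v Cech nerve of $*\to LY$.

Choose a vertex of $X$. Since $\Omega^{s-1}X$ is globular in direction $1$, the object $\Omega^sX$ is a monoid. Applying $\Omega^{t-s-1}$ makes $N=\Omega^{t-1}X$ a monoid. Looping preserves \v Cech nerves, so $k\mapsto L(N^k)$ is the \v Cech nerve of $*\to\Omega^{t-2}LX$.

Now $N$ is itself globular in direction $1$. Hence $M=\Omega N$ has two compatible multiplications with the same unit. They agree and are commutative, by the Eckmann--Hilton argument.

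Consider the double bar construction $(k,l)\mapsto M^{kl}$. Realizing in all directions except $k$ gives $L(N^k)$, since this space is connected. Realizing in $k$ then gives $\Omega^{t-2}LX$. Thus $\Omega^{t-2}LX$ is the realization of a connected simplicial commutative monoid, and so is a product of Eilenberg--Mac Lane spaces. Composition with the Hopf map therefore vanishes on its $\pi_2$. But this operation is the nonzero map $\pi_tS^t\to\pi_{t+1}S^t$, and $t+1\leq n$.
\end{proof}

\section{Weak units}\label{sec-units}

In this section we prove Theorem B. We define an operation that makes sense both for spaces and for semicategories. It is a Samelson product in the first case and it vanishes in the second.

\subsection{Semi-$n$-categories}
Let $\Delta_+\subset\Delta$ be the subcategory of injections. A semi-$0$-category is a set. A \emph{semi-$n$-category} $U$ consists of a set of objects, semi-$(n-1)$-categories $U(a,b)$, and strictly associative compositions $U(a,b)\times U(b,c)\to U(a,c)$. Its nerve is the presheaf on $\Delta_+^n$ given by
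\[
(NU)_k=\coprod_{a_0,\dots,a_k}NU(a_0,a_1)\times\dots\times NU(a_{k-1},a_k).
\]
We regard a space $X$ as a constant presheaf, so a map $f:NU\to X$ is the same as a map $|NU|\to X$. Such a map induces maps $f_{a,b}$ from $NU(a,b)$ to the space of paths from $fa$ to $fb$.

\begin{definition}\label{def-full}
The map $f$ is \emph{full} if the objects of $U$ meet every component of $X$ and, when $n>0$, every $f_{a,b}$ is full.
\end{definition}

\subsection{The crossing operation}
Let $m:H\times H\to H'$ be a map of semigroups, that is, of non-unital associative algebras, in an $\infty$-category of presheaves. For $c=(c_1,\dots,c_4)\in H^4$, $x,y\in H^2$ and $h\in H'$, put
\begin{align*}
\mu_1(h,y,c)&=m(c_1,\,c_3y_2)\cdot h\cdot m(y_1c_2,\,c_4),\\
\mu_2(x,h,c)&=m(c_1x_1,\,c_3)\cdot h\cdot m(c_2,\,x_2c_4).
\end{align*}
The $c_i$ are padding, which replaces the missing identities. Multiplicativity of $m$ and associativity identify both $\mu_1(m(x),y,c)$ and $\mu_2(x,m(y),c)$ with
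\[
m(c_1x_1y_1c_2,\ c_3y_2x_2c_4).
\]
This gives a commutative square, natural in the semigroup map $m$:
\begin{equation}\label{eq-square}
\begin{CD}
H^2\times H^2\times H^4 @>{m\times1\times1}>> H'\times H^2\times H^4\\
@V{1\times m\times1}VV @VV{\mu_1}V\\
H^2\times H'\times H^4 @>>{\mu_2}> H'.
\end{CD}
\end{equation}

Let $Q$ be an object with subobjects $Q_x$ and $Q_y$. A \emph{crossing datum} consists of maps
\[
h_x,h_y:Q\to H',\qquad x:Q_x\to H^2,\qquad y:Q_y\to H^2,\qquad c:Q\to H^4,
\]
with identifications $h_x|_{Q_x}\simeq m(x)$ and $h_y|_{Q_y}\simeq m(y)$. By \eqref{eq-square}, the maps $\mu_1(h_x,y,c)$ on $Q_y$ and $\mu_2(x,h_y,c)$ on $Q_x$ glue to a map
\[
w:Q_x\cup Q_y\longrightarrow H'.
\]
For spaces we use the same construction with subcomplexes. The homotopy class of $w$ depends only on that of the datum.

\begin{lemma}\label{lem-samelson}
Let $G$ be a topological group. Let $H=H'=\Omega G$ under concatenation, and let $m$ be the pointwise product. Take
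\[
Q=D^2\times D^2,\qquad Q_x=S^1\times D^2,\qquad Q_y=D^2\times S^1,
\]
and a crossing datum with values in the identity components. Suppose that $x_1$ and $y_1$ represent $\alpha,\beta\in\pi_1\Omega G=\pi_2G$. Then $w:S^3\to\Omega G$ represents, up to sign, the Samelson product $\langle\alpha,\beta\rangle\in\pi_4G$.
\end{lemma}

\begin{proof}
The homeomorphism $(x_1,x_2)\mapsto(x_1,m(x_1,x_2))$ turns $m$ into a projection. Since $Q$ is contractible, the datum is therefore determined up to homotopy by $\alpha$ and $\beta$. We may assume that $h_x$, $h_y$ and $c$ are constant at $1$, and that
\[
x=(a_\xi,a_\xi^{-1}),\qquad y=(b_\eta,b_\eta^{-1}).
\]
Here $\xi,\eta\in S^1$ are the coordinates on the two circles, $a$ and $b$ are based loops in $\Omega G$ representing $\alpha$ and $\beta$, and inverses are pointwise. Extend the loops $a_\xi$ and $b_\eta$ by $1$ outside $[0,1]$.

Let $\lambda,\rho:[0,4]\to G$ be the concatenations $c_1x_1y_1c_2$ and $c_3y_2x_2c_4$. Then
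\[
\lambda(s)\rho(t)=a_\xi(s-1)\,b_\eta(s-2)\,b_\eta(t-1)^{-1}\,a_\xi(t-2)^{-1}.
\]
Restricting this function to a monotone path from $(0,0)$ to $(4,4)$ gives a loop in $G$. The two composites in \eqref{eq-square} come from the broken lines
\[
\gamma_1:(0,0),(1,2),(2,3),(4,4),\qquad \gamma_2:(0,0),(2,1),(3,2),(4,4).
\]
Multiplicativity of $m$ and associativity of concatenation only reparametrize $\lambda$ and $\rho$. So the homotopy in \eqref{eq-square} is given by a path from $\gamma_1$ to $\gamma_2$ in the space of monotone paths. This space is convex, so we may take a homotopy that sweeps once over the region between $\gamma_1$ and $\gamma_2$. That region contains the square $[1,2]^2$.

We have now described $w$ on
\[
S^3=(D^2\times S^1)\cup(S^1\times S^1\times[0,1])\cup(S^1\times D^2).
\]
On the middle piece it is given by the sweep. On the first piece it is the restriction of $\lambda\rho$ to $\gamma_1$, which is independent of $\xi$. On the last it is the restriction to $\gamma_2$, which is independent of $\eta$. Put
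\[
u=a_\xi(s-1),\qquad v=b_\eta(s-2)b_\eta(t-1)^{-1},\qquad z=a_\xi(s-1)a_\xi(t-2)^{-1}.
\]
With $[u,v]=uvu^{-1}v^{-1}$, we have
\[
\lambda(s)\rho(t)=[u,v]\cdot v\cdot z .
\]

The factor $z$ is independent of $\eta$ and equals $1$ on $\gamma_1$. It therefore extends to a map $S^3\to\Omega G$ which factors through the disc $D^2\cup(S^1\times[0,1])$, and so is null-homotopic. In the same way, $v$ is independent of $\xi$, equals $1$ on $\gamma_2$, and extends to a null-homotopic map.

The commutator equals $1$ unless $(s,t)\in[1,2]^2$, where it is
\[
[\,a_\xi(s-1),\ b_\eta(t-1)^{-1}\,].
\]
Extended by $1$, it is thus adjoint to a map of degree $\pm1$ onto $S^2\wedge S^2$, followed by the Samelson product $\langle\alpha,-\beta\rangle$. The map $w$ is the pointwise product of these three maps on all of $S^3$, and the result follows.
\end{proof}

\subsection{The strict case}
Let $\square$ be the semisimplicial set of strictly increasing chains in the poset $\{0,1\}^2$. It has four sides, a diagonal $d$ and two triangles. Put $Q=\square\boxtimes\square$ and
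\[
\partial Q=(\partial\square\boxtimes\square)\cup(\square\boxtimes\partial\square).
\]
Thus $|Q|$ is a $4$-ball with boundary $|\partial Q|$.

\begin{lemma}\label{lem-fill}
If $H'$ is a semi-$2$-category, every map $\partial Q\to NH'$ extends to $Q$.
\end{lemma}

\begin{proof}
The missing cells are $(\tau,\tau')$, $(d,\tau')$, $(\tau,d)$ and $(d,d)$, where $\tau$ and $\tau'$ are triangles. By the Segal conditions, the values on the first three kinds are determined by values on $\partial Q$. They are compatible with all faces, except possibly $(d,d)$.

It remains to compare the four values for $(d,d)$, which are the composites of the cells $(d,\tau')$ and $(\tau,d)$. For each pair $\tau,\tau'$, both composites equal the total composite of the $2\times2$ array $(\tau,\tau')$, by interchange. So all four agree.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f:NU\to X$ be full. Discarding higher cells, we may assume that $n=4$. Choose an object $o$ in the component of interest, and a topological group $G$ modelling $\Omega_{fo}X$. Whitehead products in $X$ correspond, up to sign, to Samelson products in $G$ \cite[X.7.10]{Wh}. So we must show that $\langle\alpha,\beta\rangle=0$ for all $\alpha,\beta\in\pi_2G$.

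\emph{Step 1: the semigroups.}
Put $K=U(o,o)$. The map $f$ induces a full map $NK\to G$, under which the composition $K\times K\to K$ corresponds to multiplication. Choose an object $g$ of $K$ with a path from its image to $1$, and put
\[
H=K(g,g),\qquad H'=K(gg,gg).
\]
These semi-$2$-categories are semigroups under the composition of $K$. The product $K\times K\to K$ induces a strict semigroup map $m:H\times H\to H'$. Passing to endomorphism objects, we obtain a commutative square of semigroups in presheaves on $\Delta_+^2$,
\begin{equation}\label{eq-compare}
\begin{CD}
NH\times NH @>m>> NH'\\
@VVV @VVV\\
\Omega G\times\Omega G @>m>> \Omega G,
\end{CD}
\end{equation}
where $NH\to\Omega G$ and $NH'\to\Omega G$ are full.

\emph{Step 2: two arrays.}
By fullness, choose an object $v$ of $H$ over the identity component of $\Omega G$. For each $\gamma\in\pi_1\Omega G$, choose an arrow $e_\gamma:v\to v$ representing $\gamma$, and a $2$-arrow $i_\gamma:e_\gamma\Rightarrow e_\gamma$. The parallel arrows $m(e_0,e_0)$ and $m(e_\alpha,e_{-\alpha})$ both represent zero. So there is a $2$-arrow
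\[
A:m(e_0,e_0)\Rightarrow m(e_\alpha,e_{-\alpha})
\]
in $H'$. With $j=m(i_0,i_0)$, consider the composable array
\[
\begin{matrix}
j&j&j\\
j&A&j\\
j&m(i_\alpha,i_{-\alpha})&j
\end{matrix}
\]
in which the columns are composed vertically. It defines a map $\theta_\alpha:D\to NH'$, where $D=\Delta_+[3]\boxtimes\Delta_+[3]$.

Let $E\subset\Delta_+[3]$ be the disjoint union of the edges $01$ and $23$, and put
\[
C=(E\boxtimes\Delta_+[3])\cup(\Delta_+[3]\boxtimes E).
\]
This consists of the outer rows and columns, and $(|D|,|C|)\simeq(D^2,S^1)$. The displayed entries lift $\theta_\alpha|_C$ through $m$ to a map $\tilde\theta_\alpha:C\to NH\times NH$. The first component of this lift is $e_0e_0e_0$ along the top and $e_0e_\alpha e_0$ along the bottom, and is constant on the sides. It therefore represents $\pm\alpha$ in $\pi_1\Omega G$.

Define $\theta_\beta$ and $\tilde\theta_\beta$ in the same way. Let $\kappa:D\to NH$ be the array with all entries $i_0$.

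\emph{Step 3: a strict crossing datum.}
Define $\phi,\psi:\square\to\Delta_+[3]$ on vertices by
\[
\phi(k,l)=2k+l,\qquad\psi(k,l)=k+2l .
\]
Both are strictly monotone. The preimage $\phi^{-1}E$ consists of the two sides on which $k$ is constant, and $\psi^{-1}E$ consists of the other two. Put
\[
\Phi=\phi\boxtimes\phi,\qquad\Psi=\psi\boxtimes\psi,\qquad Q_x=\Phi^{-1}C,\qquad Q_y=\Psi^{-1}C .
\]
Then $Q_x\cup Q_y=\partial Q$. Write $(k,l,k',l')$ for the coordinates on $|Q|=[0,1]^4$, and group them as $(k,k')$ and $(l,l')$. This identifies $(|Q|,|Q_x|,|Q_y|)$ with the triple of Lemma \ref{lem-samelson}.

The map $\phi:(\square,\phi^{-1}E)\to(\Delta_+[3],E)$ realizes to a homotopy equivalence of pairs. Hence so does $\Phi:(Q,Q_x)\to(D,C)$, and likewise $\Psi:(Q,Q_y)\to(D,C)$. We take the crossing datum
\begin{gather*}
h_x=\theta_\alpha\Phi,\qquad x=\tilde\theta_\alpha\Phi,\qquad h_y=\theta_\beta\Psi,\qquad y=\tilde\theta_\beta\Psi,\\
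c_1=c_2=c_3=c_4=\kappa\Phi .
\end{gather*}

\emph{Step 4: conclusion.}
The square \eqref{eq-square} commutes strictly for $NH$ and $NH'$. So this datum gives a map of bisemisimplicial sets $w:\partial Q\to NH'$, which extends to $Q$ by Lemma \ref{lem-fill}. The composite $|\partial Q|\to\Omega G$ is therefore null-homotopic.

By \eqref{eq-compare} and the naturality of \eqref{eq-square}, this composite is the map associated with the image of the datum in $\Omega G$. By Lemma \ref{lem-samelson} it represents $\pm\langle\alpha,\beta\rangle$. Hence $\langle\alpha,\beta\rangle=0$.
\end{proof}

\subsection{Fair $n$-categories}
A fair $n$-category \cite{Ko} is a presheaf of fair $(n-1)$-categories on the fat delta $\underline\Delta$. It has a discrete set of objects, satisfies the strict Segal condition, and sends the coloured maps to equivalences. Restriction along $\Delta_+\subset\underline\Delta$ in each direction gives an underlying semi-$n$-category.

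The weak $n$-category that it \emph{presents} is formed inductively, as in (T1). One takes the weak $(n-1)$-category presented at each level, descends along $\underline\Delta\to\Delta$, which is the localization at the coloured maps \cite{Sa}, and completes. For fair $n$-groupoids this is the multisimplicial realization.

\begin{corollary}\label{cor-fair}
Let $n\geq5$. The $n$-type of $S^3\vee S^3$ is presented by a weakly globular strict $n$-fold groupoid, but by no fair $n$-category.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary \ref{cor-groupoids}. Suppose that a fair $n$-category presents a space $X$. The completion maps assemble into a map from the nerve of its underlying semi-$n$-category to $X$. Completion is surjective on objects and preserves hom-objects, so this map is full, by induction on $n$. By Theorem B, the Whitehead products $\pi_3X\times\pi_3X\to\pi_5X$ vanish. But the Whitehead product of the two inclusions has infinite order in $\pi_5(S^3\vee S^3)$.
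\end{proof}

In particular, for $n\geq5$ the comparison proposed in \cite{P4} cannot be an equivalence compatible with the weak $n$-categories presented by the two sides.

\end{document}
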